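\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Om#1#2{\ensuremath{\overline{\Omega}_{#1}\mathsf{#2}}}
\def\Cl#1{\ensuremath{\mathcal{#1}}}
\def\malcev{\mathbin{\textcircled{\scriptsize $m$}}}
\def\bp{\mathbf p}
\def\bq{\mathbf q}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Minimum ideals and join decompositions]{Actions on minimum ideals,
join decompositions, and irreducibility of pseudovarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle all remaining questions in the table of open problems that
concludes the work of Almeida and Kl\'\i ma on representations of
relatively free profinite semigroups. The pseudovariety \pv{DA} is the
join of two proper subpseudovarieties, and it is generated by a proper
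subpseudovariety of ordered semigroups. The same holds for
$\pv{DO}\cap\bar{\pv H}$ and $\pv{DS}\cap\pv C_n$, whereas
$\pv{CR}\cap\pv C_n$ is join irreducible. We prove the conjecture that,
for \pv H nontrivial, free pro-$(\pv{DS}\cap\bar{\pv H})$ semigroups on
at least two generators act faithfully on both sides of their minimum
ideals, and we show that this fails for the complexity pseudovarieties.
We also remove the faithfulness hypothesis from a join irreducibility
theorem of Almeida and Kl\'\i ma.
\end{abstract}

\maketitle

\section{Introduction}

Pseudovarieties of finite semigroups classify varieties of regular
languages, and pseudovarieties of ordered semigroups classify positive
varieties. To write a pseudovariety as a join is to obtain all its
languages by combining languages from two smaller classes. It is
therefore natural to ask which familiar pseudovarieties can be so
written.

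Both outcomes occur. Almeida \cite{A91} decomposed the pseudovariety
\pv J of \Cl J-trivial semigroups. Irreducibility results were obtained
by Margolis, Sapir and Weil \cite{MSW}, by Rhodes and Steinberg
\cite[Chapter~7]{RS}, and by Almeida and Kl\'\i ma \cite{AK16,AK}. The
method of \cite{AK} rests on the action of a relatively free profinite
semigroup on its minimum ideal. Faithfulness on both sides, called the
GGM property, was proved there for $\bar{\pv H}$ and conjectured for
$\pv{DS}\cap\bar{\pv H}$, where \pv H is a nontrivial pseudovariety of
groups. A weaker property was used to prove that these pseudovarieties,
and the complexity pseudovarieties $\pv C_n$, are join irreducible even
among pseudovarieties of ordered semigroups.

That paper ends with a table containing many question marks. Later
results on ordered completely regular semigroups \cite{AK19} yield two
of the missing entries: join irreducibility of the pseudovariety of
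bands in the ordered setting, and order primitivity of
$\pv{CR}\cap\pv C_n$. Lee, Rhodes and Steinberg \cite{LRS} have since
developed the theory of finitely generated join irreducible
pseudovarieties; see also the survey \cite{A25}. As far as we know, the
other entries have remained open. We determine all of them.

Section~\ref{s:ggm} gives a new sufficient condition for GGM, which
proves the conjecture. Section~\ref{s:cx} shows that a bound on
complexity is an obstruction to GGM. In Section~\ref{s:dec}, we turn
such obstructions into join decompositions. In particular, \pv{DA}, which
corresponds to two-variable first-order logic, is neither join
irreducible nor order primitive. Section~\ref{s:fji} removes the
representation hypothesis from \cite[Theorem~9.1]{AK} and proves that
$\pv{CR}\cap\pv C_n$ is join irreducible. The completed table closes the
paper.

Several ingredients have earlier sources. Counting maximal factors comes
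from the characteristic sequence of Ka\v dourek and Pol\'ak \cite{KP}.
Section~\ref{s:cx} adapts the analysis of the complexity of unions of
groups by Krohn and Rhodes \cite{KR}. Iterated basic factorizations were
applied to \pv{DA} in \cite{A96}. The treatment of $\pv{CR}\cap\pv C_n$
combines the commutator argument of Kov\'acs and Newman
\cite[Section~7.4]{RS} with operators that are close to those of Pol\'ak
\cite{P,AK19} and to the augmentation of \cite{LRS}.

\section{Preliminaries}

We use the notation of \cite{AK}, whose statements are cited with the
numbering of the arXiv version. General background is in \cite{A94,RS}.
Alphabets are finite and homomorphisms of profinite semigroups are
continuous.

\subsection{Pseudovarieties}

As usual, \pv{Sl}, \pv B, \pv{LI}, \pv A, \pv G, and \pv{CR} consist of
the finite semilattices, bands, locally trivial semigroups, aperiodic
semigroups, groups, and completely regular semigroups. In \pv{DS},
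\pv{DO}, and \pv{DA}, the regular \Cl D-classes are, respectively,
subsemigroups, rectangular groups, and rectangular bands. For a prime
$p$, $\pv{Ab}_p$ is generated by $\mathbb Z_p=\mathbb Z/p\mathbb Z$. The
members of $\bar{\pv H}$ are the finite semigroups with all subgroups in
\pv H. We put $\pv C_0=\pv A$ and $\pv C_n=\pv A*\pv G*\pv C_{n-1}$.
Recall that $\pv A*\pv W\subseteq\pv A\malcev\pv W$ for every \pv W, and
that $\pv A\malcev\pv C_n=\pv C_n$ \cite[Corollary~4.9.4]{RS}.

Let $\Cl L(\pv S)$ and $\Cl L_o(\pv S)$ be the lattices of
pseudovarieties of semigroups and of ordered semigroups. An element \pv V
of either lattice is \emph{fji} if $\pv V\subseteq\pv U\vee\pv W$ implies
$\pv V\subseteq\pv U$ or $\pv V\subseteq\pv W$. It is \emph{sfji} if the
same conclusion holds whenever $\pv V=\pv U\vee\pv W$. A pseudovariety of
semigroups is \emph{order primitive} if no proper subpseudovariety of
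ordered semigroups generates it. Being fji in $\Cl L_o(\pv S)$ implies
all the other properties \cite[Section~9]{AK}. A pseudovariety of
semigroups satisfies $u\le v$ only if it satisfies $u=v$.

\subsection{Minimum ideals}

Let $K(S)$ be the minimum ideal of a profinite semigroup $S$. For fixed
$x,y\in K(S)$, all products $xry$ lie in one maximal subgroup. By Green's
Lemma, right multiplication by an element of $S$ is injective on each
\Cl L-class of $K(S)$, and dually. Onto homomorphisms map minimum ideals
onto minimum ideals, and maximal subgroups of the former onto maximal
subgroups of the latter.

We say that $S$ is \emph{GGM} if it acts faithfully on both sides of
$K(S)$. Then $r\ne r'$ implies $xry\ne xr'y$ for some $x,y\in K(S)$. A
pseudovariety \pv V is \emph{GGM} if \Om AV is GGM whenever $|A|\ge2$,
and \emph{almost GGM} if this holds for arbitrarily large $A$.

For finite $S$, let $\widetilde S$ be the quotient that identifies $r$
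and $r'$ when $xry=xr'y$ for all $x,y\in K(S)$. The natural map
$S\to\widetilde S$ is injective on each maximal subgroup of $K(S)$.

\subsection{Two constructions}

Given a semigroup $S$, a monoid $T$, and a function $f:S^1\to T$, the
semigroup $M(S,T,f)=S\uplus(S^1\times T\times S^1)$ of
\cite[Section~5.1]{AK} extends $S$ by the rules
\begin{gather*}
s(s_1,t,s_2)=(ss_1,t,s_2),\qquad (s_1,t,s_2)s=(s_1,t,s_2s),\\
(s_1,t,s_2)(s_1',t',s_2')=(s_1,tf(s_2s_1')t',s_2').
\end{gather*}
The pseudovariety $\pv U\bullet\pv W$ is generated by these semigroups
with $S\in\pv U$ and $T$ a monoid of the form $R^1$, $R\in\pv W$. We write
$M(S)$ when $T$ is trivial. If a letter $z$ is sent to $(1,1,1)$ and the
other letters are sent into $S$, then the third coordinate of the value
of a pseudoword containing $z$ is the value of the suffix following its
last $z$. As $M(S)$ is the union of $S$ and a rectangular band ideal,
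each of \pv{CR}, $\pv C_n$, and $\bar{\pv H}$ contains $M(S)$ whenever it
contains $S$.

For a finite group $\Gamma$ and a semigroup $Q$ of transformations of a
finite set $\Lambda$, the wreath product $\Gamma\wr Q$ consists of the
transformations $(g,\lambda)\mapsto(gf(\lambda),\lambda q)$ of
$\Gamma\times\Lambda$, with $f\in\Gamma^\Lambda$ and $q\in Q$. It belongs
to $\pv G*\pv W$ if $Q\in\pv W$.

\subsection{Basic factorizations}

Suppose that $\pv{Sl}\subseteq\pv V$, and let $c(w)$ be the content of
$w\in\Om AV$. A \emph{left basic factorization} is a factorization
$w=w'aw''$, where $w'$ and $w''$ may be empty, with
$c(w)=c(w')\uplus\{a\}$. If these are unique then, by iteration, for each
$a\in c(w)$ there is a unique factorization $w=w'aw''$ with
$a\notin c(w')$. By compactness, its factors depend continuously on $w$.
So we may speak of first occurrences of letters and, in the dual
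situation, of last occurrences.

\begin{Thm}[{\cite[Proposition~2.7 and Theorem~6.2]{AK}}]\label{t:cited}
\leavevmode
\begin{enumerate}[(a)]
\item A pseudovariety $\pv V\supseteq\pv{Sl}$ that is generated by
monoids and satisfies $\pv{LI}\malcev\pv V=\pv V$ has unique left and
right basic factorizations.
\item Suppose that $\pv J\subseteq\pv V\subseteq\pv{DS}$, that \pv V has
unique left and right basic factorizations, and that $|A|\ge2$. If
$u,v\in\Om AV$ satisfy $uy=vy$ for all $y\in K(\Om AV)$, then $u=v$ or
$u,v\in K(\Om AV)$.
\end{enumerate}
\end{Thm}

If $\pv{Sl}\subseteq\pv V\subseteq\pv{DS}$, then every idempotent of
content $A$ lies in $K(\Om AV)$ \cite[Theorem~8.1.7]{A94}. Hence so does
every cluster point of a sequence whose $N$th term is a product of $N$
factors of content $A$. Indeed, in a finite quotient, two partial
products of a long such product coincide, so that it has as a factor the
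image of an idempotent of content~$A$.

\section{A sufficient condition for GGM}\label{s:ggm}

Say that \pv V \emph{absorbs $\pv{Ab}_p$-ideals} if it contains every
finite semigroup $T$ such that $T/K(T)\in\pv V$ and the subgroups of
$K(T)$ belong to $\pv{Ab}_p$.

Fix a homomorphism $\varphi$ from $A^+$ onto a finite semigroup $S$, and
send the empty word to a new identity element. Given a nonempty ideal $I$
of $S$, call a word \emph{small} if its value is not in $I$. Let $\#$ be
a new symbol. A \emph{window} of a word $w$ is an occurrence in $\#w$ of
a factor $afcd$ such that
\begin{itemize}
\item $a\in A\cup\{\#\}$, $f\in A^*$, and $c,d\in A$;
\item $f$ is small, $fc$ is not, and $af$ is not small unless $a=\#$.
\end{itemize}
Its \emph{type} is $[a,\varphi(f),c,d]$. Let $\chi_I(w)$ be the sum of
the types of the windows of $w$ in the $\mathbb Z_p$-vector space with
basis the set of all quadruples.

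Define a congruence on $A^+$ by letting $x\sim y$ if $x$ and $y$ have the
same value in $S/I$ and $\chi_I(\alpha x\beta)=\chi_I(\alpha y\beta)$ for
all $\alpha,\beta\in A^*$. Each position is the letter $c$ of at most one
window, whose type can be computed by a finite automaton. Hence the level
sets of $\chi_I$ are regular and $T_I=A^+/{\sim}$ is finite.

A suffix $f$ of $w$, preceded in $\#w$ by $a$, is \emph{essential} if
$a=\#$ or $\varphi(af)<_{\Cl L}\varphi(f)$. Its \emph{label} is
$(a,\varphi(f))$. If a window of $ww'$ has its letter $a$ in $\#w$ and
its letter $c$ in $w'$, then the part of $f$ inside $w$ is an essential
suffix of $w$, since \Cl L is a right congruence. The contribution of an
essential suffix to $\chi_I(ww')$ depends only on its label and on $w'$.

\begin{Lemma}\label{l:TI}
If $\pv{LI}\malcev\pv V=\pv V$, \pv V absorbs $\pv{Ab}_p$-ideals, and
$S\in\pv V$, then $T_I\in\pv V$.
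\end{Lemma}

\begin{proof}
Write $\chi=\chi_I$ and let $\theta:T_I\to S/I$ be the natural
homomorphism.

Let $e$ be an idempotent of $\theta^{-1}(0)$, represented by a word $x$,
and put $X=x^2$. No window extends beyond an occurrence of $X$ on both
sides, because $x$ is not small. Also, the window starting at $\#$ in
$\#Xw'$ lies within $\#X$. Therefore
\[\chi(wXw')=\chi(wX)+\chi(Xw')-\chi(X).\]
For $\delta(r)=\chi(XrX)-\chi(X)$, this gives
\[\chi(\alpha XrX\beta)=\chi(\alpha X\beta)+\delta(r),\qquad
\delta(rXr')=\delta(r)+\delta(r').\]
So $eT_Ie$ embeds in our vector space and is a group from $\pv{Ab}_p$.
It follows that $e\in K(T_I)$, that the subgroups of $K(T_I)$ belong to
$\pv{Ab}_p$, and that $\theta^{-1}(0)/K(T_I)$ is nilpotent.

Next, let $x$ and $y$ be words whose value is an idempotent
$e\in S\setminus I$. Let $y'$ be $x$ or $xy$, and consider the windows of
$\alpha xy'x\beta$. Those with $c$ in $\alpha x$ do not depend on the
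choice of $y'$. None has $c$ in the factor $y'x$. Indeed, either $fc$
would be a factor of the small word $xy'x$, or $f$ would have a prefix
$\alpha'x$ with
$\varphi(\alpha'x)=\varphi(\alpha'xy'x)\le_{\Cl R}\varphi(fc)$; either
way, $fc$ would be small. Finally, an essential suffix of $\alpha xy'x$
is a proper suffix of $x$ or ends with $xy'x$, since the intermediate
suffixes have values \Cl L-equivalent to $e$. Thus the labels do not
depend on $y'$, and neither do the types of the windows with $c$ in
$\beta$. Hence $x\cdot xy\cdot x\sim x^3$. Letting $x$ represent an
idempotent of $T_I$, we see that $\theta^{-1}(e)\in\pv{LI}$.

We conclude that $T_I/K(T_I)\in\pv{LI}\malcev\pv V=\pv V$, whence
$T_I\in\pv V$.
\end{proof}

\begin{Lemma}\label{l:sep}
Suppose that $|A|\ge2$ and that $u,v\in A^+$ satisfy
$\varphi(u)\ne\varphi(v)$. Then there is a word $y$ such that either
$\varphi(uyy')\ne\varphi(vyy')$ for all $y'\in A^*$ or, for some ideal
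$I$, $\chi_I(uyy')\ne\chi_I(vyy')$ for all $y'\in A^*$.
\end{Lemma}

\begin{proof}
List the essential suffixes $f_0,f_1,\dots$ of $u$ and
$f'_0,f'_1,\dots$ of $v$ by increasing length, with preceding symbols
$a_j$ and $a'_j$. The last labels, and only those, involve $\#$, and they
are distinct. Let $i$ be the first index at which the labels differ. Then
$\varphi(f_i)\mathrel{\Cl L}\varphi(f'_i)$: both words are empty if
$i=0$, and otherwise both values are \Cl L-equivalent to
$\varphi(a_{i-1}f_{i-1})$.

If $\varphi(f_i)\in K(S)$, then $f_i=u$ and $f_i'=v$, and the first
alternative holds by Green's Lemma. Otherwise, let $I$ consist of the
elements of $S$ that are not \Cl J-above $\varphi(f_i)$. Choose a word
$y_0$ and a letter $c$ such that $f_iy_0$ is small and $f_iy_0c$ is not.
The same holds for $f_i'$. Since
$\varphi(f_iy_0)\mathrel{\Cl R}\varphi(f_i)$, Green's Lemma gives
$(a_i,\varphi(f_iy_0))\ne(a'_i,\varphi(f'_iy_0))$.

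Let $y=y_0cd$, with $d\in A$. In $uyy'$ and $vyy'$, the essential
suffixes of index less than $i$ contribute equally, and those of index
greater than $i$ are not small. The windows inside $yy'$ are the same.
The windows whose letter $c$ lies in $u$ or in $v$ do not depend on $d$
or $y'$. Hence
\[\chi_I(uyy')-\chi_I(vyy')=\gamma+[a_i,\varphi(f_iy_0),c,d]
-[a'_i,\varphi(f'_iy_0),c,d],\]
where $\gamma$ is independent of $d$ and $y'$. Distinct letters $d$ give
distinct vectors, so one of them gives a nonzero vector.
\end{proof}

\begin{Thm}\label{t:ggm}
If $\pv{LI}\malcev\pv V=\pv V$ and \pv V absorbs $\pv{Ab}_p$-ideals for
some prime $p$, then \pv V is GGM.
\end{Thm}

\begin{proof}
Let $|A|\ge2$, let $u\ne v$ in \Om AV, and let $\varphi$ be a
homomorphism onto $S\in\pv V$ separating them. By Lemma~\ref{l:TI}, each
$T_I$ is a quotient of \Om AV. Fix $w\in K(\Om AV)$, and choose words
with the same images as $u$, $v$, and $w$ in $S$ and in every $T_I$.
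Lemma~\ref{l:sep} provides a word $y$ such that $uyw\ne vyw$. So the left
action is faithful. The hypotheses are left-right symmetric.
\end{proof}

Both hypotheses hold for $\bar{\pv H}$ and $\pv{DS}\cap\bar{\pv H}$ when
$\pv{Ab}_p\subseteq\pv H$. We thus recover \cite[Corollary~5.8]{AK} and
prove the conjecture in \cite[Section~6]{AK}.

\begin{Cor}\label{c:ggm}
For every nontrivial pseudovariety of groups \pv H, the pseudovariety
$\pv{DS}\cap\bar{\pv H}$ is GGM.\qed
\end{Cor}

Unlike \cite[Theorem~5.7]{AK}, Theorem~\ref{t:ggm} does not require
$\pv V*\pv D=\pv V$, which fails in these examples; we do not claim that
it formally contains that theorem. Its first hypothesis cannot be
omitted, since $\pv{CR}\cap\overline{\pv{Ab}_2}$ is not GGM
\cite[Section~7]{AK}.

\section{Complexity and the minimum ideal}\label{s:cx}

\begin{Lemma}\label{l:cx}
Let $n\ge1$.
\begin{enumerate}[(a)]
\item If $S\in\pv C_n$, then $\widetilde S\in\pv G*\pv C_{n-1}$.
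\item If $e$ and $f$ are idempotent pseudowords that are equal over
\pv W, then $\pv G*\pv W$ satisfies $ef=e$.
\item If $S\in\pv C_{n-1}$, then $M(S,\mathbb Z_p,f)\in\pv C_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $u=v$ hold in $\pv G*\pv C_{n-1}$ and let $\psi:\Om BS\to S$ be
an evaluation, which we may assume onto by enlarging $B$. For
$x,y\in K(\Om BS)$, the group element $g=(xuy)^{\omega-1}xvy$ is
idempotent over $\pv G*\pv C_{n-1}$. Since
$S\in\pv A\malcev(\pv G*\pv C_{n-1})$, we have
$\psi(g)=\psi(g^{\omega+1})=\psi(g^\omega)$. So $\psi(xuy)=\psi(xvy)$,
and $\widetilde S$ satisfies $u=v$.

(b) In a semidirect product of a group by a member of \pv W, the values
of $e$ and $f$ have the form $(g,\varepsilon)$ and $(h,\varepsilon)$.
Idempotency of the latter gives ${}^\varepsilon h=1$, so their product is
$(g,\varepsilon)$.

(c) The right action on $\{1\}\times\mathbb Z_p\times S^1$ is a
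homomorphism into $\mathbb Z_p\wr Q$, where $Q$ is a quotient of
$M(S)\in\pv C_{n-1}$. It is injective on subgroups. So our semigroup lies
in $\pv A\malcev(\pv G*\pv C_{n-1})\subseteq\pv C_n$.
\end{proof}

Given pseudowords $t,t'$ and a letter $z$ occurring in neither, put
\begin{equation}\label{e:s}
s=(zt)^\omega,\qquad s'=(zt)^\omega(zt')^\omega.
\end{equation}
If $t=t'$ fails in $S$, then $s=s'$ fails in $M(S)$. On the other hand,
Lemma~\ref{l:cx}(a,b) shows that
\begin{equation}\label{e:hide}
\text{if }\pv C_{n-1}\models t=t'\text{ and }S\in\pv C_n,
\text{ then }\widetilde S\models s=s'.
\end{equation}

\begin{Prop}\label{p:pairs}
For $n\ge1$ and $p$ prime, there are $t,t'$ in one subgroup of a free
profinite semigroup such that $t=t'$ holds in $\pv C_{n-1}$ and fails in
$\pv{CR}\cap\pv C_n\cap\overline{\pv{Ab}_p}$.
\end{Prop}

\begin{proof}
For $n=1$, take $x^\omega$ and $x^{\omega+1}$. Given $t,t'$ for $n$, form
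$s,s'$ and take a new letter $y$. In the free profinite semigroup on all
the letters involved, choose an element $w$ of the minimum ideal that
begins and ends with $y$. Then $wsw$ and $ws'w$ lie in one subgroup. They
are equal over $\pv C_n$, by \eqref{e:hide} applied to the image of an
arbitrary evaluation.

Some $S\in\pv{CR}\cap\pv C_n\cap\overline{\pv{Ab}_p}$ separates $s$ from
$s'$. Choose $f:S^1\to\mathbb Z_p$ separating their values, and send $y$
to $(1,0,1)$. Then $M(S,\mathbb Z_p,f)$ separates $wsw$ from $ws'w$. It
belongs to $\pv{CR}\cap\pv C_{n+1}\cap\overline{\pv{Ab}_p}$ by
Lemma~\ref{l:cx}(c).
\end{proof}

\begin{Thm}\label{t:notggm}
If $n\ge1$ and
$\pv{CR}\cap\pv C_n\cap\overline{\pv{Ab}_p}\subseteq\pv V\subseteq\pv C_n$
for some prime $p$, then \pv V is not almost GGM.
\end{Thm}

\begin{proof}
Take $t,t'$ from Proposition~\ref{p:pairs}. For every sufficiently large
$A$, the elements $s$ and $s'$ of \Om AV are distinct, whereas
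$xsy=xs'y$ for all $x,y\in K(\Om AV)$ by \eqref{e:hide}.
\end{proof}

\section{Join decompositions within \pv{DS}}\label{s:dec}

Throughout this section, \pv V is a pseudovariety in the interval
$[\pv J,\pv{DS}]$ with unique left and right basic factorizations. A pair
$(t,t')$ of pseudowords is \emph{admissible} for \pv V if
\begin{enumerate}[(i)]
\item $t=t'$ fails in \pv V;
\item $\widetilde S$ satisfies $s=s'$ for every $S\in\pv V$, where $s,s'$
are given by \eqref{e:s};
\item either $c(t)\ne c(t')$, or $t$ and $t'$ lie in one subgroup of a
free profinite semigroup.
\end{enumerate}
We fix such a pair and construct pseudoidentities that exchange $s$ and
$s'$ at a recognizable place, next to unaltered copies of both.

\subsection{The pseudoidentities}

Use letters $x_1,\dots,x_k$, where $z=x_4$ and $t,t'$ involve only
$x_5,\dots,x_k$. Let $g_i$ be the word obtained by deleting $x_i$ from
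$x_1\cdots x_k$, and put
\[e_i=g_i^\omega,\qquad e=(x_1\cdots x_k)^\omega,\qquad
X=e_1sx_2,\qquad Y=e_1s'x_2.\]
For $n\ge0$, define
\begin{align*}
\bp_n&=e_ke_{k-1}\cdots e_3\cdot e_2X\,e_2Y\,(e_2X)^n\,e_2X\cdot e_2e,\\
\bq_n&=e_ke_{k-1}\cdots e_3\cdot e_2X\,e_2Y\,(e_2X)^n\,e_2Y\cdot e_2e.
\end{align*}
Thus $\bp_n=\gamma s\delta$ and $\bq_n=\gamma s'\delta$, where every
$e_i$ is a factor of $\gamma$ and $e$ is a suffix of $\delta$. Let
$\pv U_n$ consist of the members of \pv V satisfying $\bp_n=\bq_n$, and
let $\pv U_n^+$ consist of the ordered members of \pv V satisfying
$\bp_n\le\bq_n$.

Write $F=\Om AV$ and $K=K(F)$. For $C\subseteq A$, let $F_C$ be the
closed subsemigroup generated by $C$. An \emph{$n$-move} is a pair
\[\bigl(\alpha\,\sigma(\bp_n)\,\beta,\ \alpha\,\sigma(\bq_n)\,\beta\bigr),\]
where $\alpha,\beta\in F^1$ and $\sigma$ is a substitution of elements of
$F$ for the $x_i$. With $\sigma$ we associate the set $C=c(\sigma(e))$
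and the pairwise disjoint sets
$D_i=c(\sigma(x_i))\setminus c(\sigma(g_i))$.

\begin{Lemma}\label{l:private}
If some $D_i$ is empty, then $\sigma(\bp_n)=\sigma(\bq_n)$.
\end{Lemma}

\begin{proof}
The idempotents $\sigma(e_i)$ and $\sigma(e)$ have content $C$, so
$\sigma(\gamma)$ and $\sigma(\delta)$ lie in $K(F_C)$. Apply (ii) to the
finite quotients of $F_C$.
\end{proof}

\subsection{Markers and pieces}

Let $|A|\ge2$ and $w\in K$. Since $w$ is a product of arbitrarily many
factors of content $A$, iterated left basic factorization gives, for
every $j$,
\[w=w_1m_1\cdots w_jm_j\,r_j,\qquad m_i\in A,\quad
c(w_i)=A\setminus\{m_i\}.\]
We call $w_jm_j$ the $j$th \emph{block} and $m_j=m_j(w)$ the $j$th
\emph{marker}. The $j$th \emph{piece} $P_j(w)$ is the suffix of
$w_1m_1\cdots m_{j-1}w_j$ that follows the last occurrence of $m_j$, with
$P_1(w)=w_1$. Markers and pieces are continuous functions on $K$, and
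each piece has proper content.

For $j>1$, the piece $P_j(w)$ is a suffix of $w_{j-1}m_{j-1}w_j$. It
equals $w_j$ if $m_{j-1}=m_j$; otherwise, $w_j$ is the part of it that
follows the first $m_{j-1}$. So markers and pieces determine the blocks.
\emph{Dual} markers and pieces are defined by reading from the right.

Let $h_j$ be the length of the longest suffix of the word
$m_1\cdots m_j$ in which letters at distance two coincide.

\begin{Lemma}\label{l:move}
Let $(w,w')$ be an $n$-move with $w,w'\in K$. Then $w$ and $w'$ have the
same markers. For each $j$, the pieces $P_j(w)$ and $P_j(w')$ are equal,
or they form an $n$-move, or the following holds:
\begin{itemize}
\item[$(*)$] every $D_i$ is nonempty, $h_j=2n+6$, $h_{j-2n-4}=2$,
$h_{j-2n-2}=4$, and
\[P_j(w)=P_{j-2n-4}(w)=\lambda\sigma(X)\rho,\qquad
P_j(w')=P_{j-2n-2}(w)=\lambda\sigma(Y)\rho,\]
where $\lambda\in F^1$ and $\rho$ is a prefix of $\sigma(x_1)$.
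\end{itemize}
The dual markers also coincide, and corresponding dual pieces are equal
or form an $n$-move.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:private}, we may assume that every $D_i$ is nonempty. If
$\alpha$ has infinitely many blocks, then no block or piece changes.
Otherwise, $\alpha$ is a product of blocks followed by some $\alpha_0$
of proper content.

Suppose first that $C\ne A$. Both $\sigma(\gamma)$ and $\sigma(\delta)$
have content $C$. If $c(\alpha_0)\cup C=A$, the next marker lies in
$\sigma(\gamma)$ and the following one in $\beta$. If not, the next
marker lies in $\beta$. In either case, the markers of $w$ and $w'$
occupy the same places in $\alpha\sigma(\gamma)$ and $\beta$. A piece
whose marker lies in $\alpha\sigma(\gamma)$ is unchanged. Consider a
piece whose marker $m$ lies in $\beta$. If $m$ has an earlier occurrence
in $\sigma(\delta)\beta$, the piece is unchanged. Otherwise $m\notin C$,
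and the two pieces form an $n$-move. This argument is left-right
symmetric.

Now suppose that $C=A$. The common suffix $\sigma(e)\beta$ lies in $K$,
so it determines all dual markers and pieces.

Write $\sigma(\bp_n)=Z_1\cdots Z_r\sigma(e)$, where the $Z_l$ are the
images of the displayed factors $e_i$, $X$, and $Y$. Give $\sigma(e_i)$
type $i$, and give $\sigma(X)$ and $\sigma(Y)$ type $1$. Consecutive
factors have distinct types. A factor $Z_l$ of type $i$ has the form
$\sigma(g_i)Z'$, where both $\sigma(g_i)$ and $Z'$ have content
$A\setminus D_i$. So $Z_l$ contains at most one marker, and only in its
prefix $\sigma(g_i)$. At the end of $Z_l$, the unfinished block therefore
contains all letters outside $D_i$. The next factor contains all letters
of $D_i$, so it contains a marker, which belongs to $D_i$. We say that
this marker \emph{closes} $Z_l$.

For $l\ge2$, it follows that the unfinished block at the end of $Z_l$ has
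content exactly $A\setminus D_i$. The closing marker is then the letter
of $D_i$ whose first occurrence in the next factor comes last. The same
description applies to $\sigma(\bq_n)$ and gives the same markers, since
$\sigma(X)$ and $\sigma(Y)$ both begin with $\sigma(g_1)$. The blocks
coincide from the one whose marker closes $Z_r$ onwards.

Number the factors after $\sigma(e_3)$ and before $\sigma(e)$ from $1$ to
$2n+7$. The first $2n+6$ of them are closed alternately by fixed letters
$b\in D_2$ and $a\in D_1$, whereas $\sigma(e_3)$ is closed by a letter of
$D_3$. Hence, for $2\le l\le2n+6$, the marker closing factor number $l$
has $h$-value $l$. For even $l$, its piece is that factor, preceded by
the suffix $\lambda$ of $\sigma(e_2)$ after the last $a$, and followed by
the prefix $\rho$ of $\sigma(e_2)$ before the first $a$. As $e_2$ begins
with $x_1$, this $\rho$ is a prefix of $\sigma(x_1)$. This gives $(*)$
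for the marker closing factor number $2n+6$, the only factor that changes.

The next marker belongs to $D_2$, so its piece starts within the suffix
$\sigma(x_2)$ common to $\sigma(X)$ and $\sigma(Y)$, and is unchanged.
The earlier pieces lie in a common prefix and the later ones in common
blocks.
\end{proof}

An \emph{invariant} is a continuous map from $F$ to a finite set that
takes the same value on both sides of every $n$-move, for every $n$.

\begin{Lemma}\label{l:inv}
For each homomorphism $\varphi$ from $F$ to a finite semigroup, there is
an invariant $\kappa$ such that, whenever $(*)$ holds,
$\varphi(P_j(w))\ne\varphi(P_j(w'))$ implies
$\kappa(P_j(w))\ne\kappa(P_j(w'))$.
\end{Lemma}

\begin{proof}
For nonempty $D\subseteq A$, let $S_D=\varphi(F_D)$, and extend the
natural homomorphism $F_D\to\widetilde{S_D}$ arbitrarily to a
homomorphism $\psi_D$ on $F$. Let $\psi$ be the product of all $\psi_D$
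and the content homomorphism. By (ii), its image satisfies every
$\bp_n=\bq_n$.

For $d\in A$, let $w^{(d)}\in F^1$ be the suffix of $w$ after the last
$d$, or $w$ itself if $d\notin c(w)$. Put
$\kappa(w)=(\psi(w^{(d)}))_{d\in A}$. For an $n$-move, the two suffixes
are equal if $d$ occurs in $\sigma(\delta)\beta$, and they form an
$n$-move otherwise. So $\kappa$ is an invariant.

Assume $(*)$ and take $d\in D_4$. The suffixes of the two pieces after
the last $d$ are $\mu\sigma(t)\nu$ and $\mu\sigma(t')\nu$, where $\mu$ is
a suffix of $\sigma(x_4)$ and $\nu=\sigma(x_2)\rho$. If some $x_i$ occurs
in just one of $t$ and $t'$, then the letters of $D_i$ occur in just one
of these suffixes, so $\psi$ separates them. Otherwise, by (iii),
$\sigma(t)$ and $\sigma(t')$ lie in one subgroup of $K(F_D)$, where $D$
is their content. If $\varphi$ separates the pieces, then it separates
$\sigma(t)$ from $\sigma(t')$, and hence so does $\psi_D$. By Green's
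Lemma, $\psi_D$ separates the two suffixes.
\end{proof}

\begin{Prop}\label{p:walk}
Let \pv U be $\pv U_n$ or $\pv U_n^+$, and let $u,v\in K$ be such that
$\pv U\models u=v$. Then $u$ and $v$ have the same markers and the same
dual markers, and corresponding dual pieces are equal over \pv U.
Moreover:
\begin{enumerate}[(a)]
\item if $h_j\ne2n+6$, then $\pv U\models P_j(u)=P_j(v)$ and every
invariant agrees on $P_j(u)$ and $P_j(v)$;
\item if $h_j=2n+6$, then $\pv U\models P_j(u)=P_j(v)$, provided that
$\pv U=\pv U_n^+$ or every invariant agrees on $P_j(u)$ and $P_j(v)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $j$, an element $y\in K$, an invariant $\kappa$, and a homomorphism
$\varphi:F\to S\in\pv U$, where $S$ is trivially ordered if
$\pv U=\pv U_n$. The \emph{record} of $w\in F$ is the list
\[\bigl(m_i(wy),\ \varphi(P_i(wy)),\ \kappa(P_i(wy))\bigr)_{i\le j}.\]
For $w\in K$, the factor $y$ may be omitted. By continuity, the record
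factors through a homomorphism $\pi$ from $F$ onto a finite semigroup.

Consider the images under $\pi$ of the $n$-moves, together with their
reverses if $\pv U=\pv U_n$. Their reflexive transitive closure is a
stable quasi-order, and the associated ordered quotient belongs to \pv U.
So $\pi(u)$ and $\pi(v)$ are each below the other. We obtain a closed
walk through the records of $u$ and $v$, each step of which comes from an
$n$-move in $K$, possibly reversed if $\pv U=\pv U_n$.

By Lemma~\ref{l:move}, the markers are constant along the walk. If
$h_i\ne2n+6$, then $\kappa(P_i)$ is constant and $\varphi(P_i)$ never
decreases, so it is constant too. This proves (a). The same argument with
dual records proves the assertions about dual markers and pieces.

Let $h_j=2n+6$, and let $\kappa$ be given by Lemma~\ref{l:inv}. Denote by
$(f,\xi)$ and $(f',\xi')$ the constant values of $(\varphi,\kappa)$ on
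the pieces of indices $j-2n-4$ and $j-2n-2$. An \emph{ordinary} step
preserves $\kappa(P_j)$ and does not decrease $\varphi(P_j)$. Every other
step is of type $(*)$ at $j$. It changes $(\varphi,\kappa)(P_j)$ from
$(f,\xi)$ to $(f',\xi')$, or back if the move is reversed. If such a step
occurs, then $f\ne f'$ implies $\xi\ne\xi'$.

If no such step occurs, or if $f=f'$, then $\varphi(P_j)$ never
decreases, so it is constant. Suppose that such a step occurs and
$f\ne f'$. This is impossible for $\pv U=\pv U_n^+$, since $\kappa(P_j)$
could never return from $\xi'$ to $\xi$. For $\pv U=\pv U_n$, ordinary
steps preserve $(\varphi,\kappa)(P_j)$, which therefore takes only the
values $(f,\xi)$ and $(f',\xi')$. Thus $\kappa(P_j)$ determines
$\varphi(P_j)$ along the walk, which proves (b).
\end{proof}

\subsection{The decompositions}

\begin{Thm}\label{t:dec}
Let $\pv V\in[\pv J,\pv{DS}]$ have unique left and right basic
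factorizations and an admissible pair. Then:
\begin{enumerate}[(a)]
\item every $\pv U_n$ and every $\pv U_n^+$ is properly contained in
\pv V;
\item $\pv V=\pv U_n\vee\pv U_{n'}$ whenever $n\ne n'$;
\item every $\pv U_n^+$ generates \pv V as a pseudovariety of semigroups.
\end{enumerate}
In particular, \pv V is neither sfji in $\Cl L(\pv S)$ nor order
primitive.
\end{Thm}

\begin{proof}
(a) Take $A=\{x_1,\dots,x_k\}$ and the identity substitution. By the
proof of Lemma~\ref{l:move}, $\bp_n$ and $\bq_n$ have corresponding
pieces $\lambda X$ and $\lambda Y$. Between the last $x_4$ and the last
$x_2$ of these pieces we find $t$ and $t'$, respectively. So
$\bp_n=\bq_n$ fails in \pv V.

(b, c) Let $(\pv U,\pv W)$ be $(\pv U_n,\pv U_{n'})$ or
$(\pv U_n^+,\pv U_n^+)$. By Reiterman's Theorem, it suffices to show that
elements $u,v\in F$ that are equal over both \pv U and \pv W are equal.
We use induction on $|A|$. If $|A|=1$, then Lemma~\ref{l:private} shows
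that every finite quotient of $F$ lies in \pv U, so $u=v$.

Let $|A|\ge2$ and suppose first that $u,v\in K$. They have the same
markers. In case (b), $h_j$ differs from one of $2n+6$ and $2n'+6$, so
every invariant agrees on $P_j(u)$ and $P_j(v)$ by
Proposition~\ref{p:walk}(a). In both cases, that proposition now shows
that $P_j(u)$ and $P_j(v)$ are equal over \pv U and over \pv W. They lie
in $F_{A\setminus\{m_j\}}$, so they are equal by induction. Hence $u$ and
$v$ have the same blocks. A cluster point of the products of the first
$j$ blocks is a common prefix belonging to $K$. Thus
$u\mathrel{\Cl R}v$. The dual pieces give $u\mathrel{\Cl L}v$ in the same
way.

Let $S$ be a finite quotient of $F$. By (ii), the trivially ordered
semigroup $\widetilde S$ belongs to \pv U, so $u$ and $v$ have the same
image in it. Their images in $S$ lie in one maximal subgroup of $K(S)$,
and so they coincide. Hence $u=v$.

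For arbitrary $u$ and $v$, the case just treated gives $uy=vy$ for all
$y\in K$. By Theorem~\ref{t:cited}(b), either $u=v$ or $u,v\in K$, and we
are done.
\end{proof}

\begin{Cor}\label{c:dec}
The following pseudovarieties are neither sfji in $\Cl L(\pv S)$ nor
order primitive:
\begin{enumerate}[(a)]
\item $\pv{DO}\cap\bar{\pv H}$, for every pseudovariety of groups \pv H,
and in particular \pv{DA} and \pv{DO};
\item $\pv{DS}\cap\pv C_r\cap\bar{\pv H}$, for $r\ge1$ and \pv H
nontrivial.
\end{enumerate}
Moreover, no pseudovariety in $[\pv{DA},\pv{DO}]$ is fji in
$\Cl L(\pv S)$.
\end{Cor}

\begin{proof}
Theorem~\ref{t:cited}(a) applies to the pseudovarieties in (a) and (b).
For $S\in\pv{DO}$, the ideal $K(S)$ is a rectangular group, so
$\widetilde S$ is a group and satisfies $s=s'$. Hence $(x_5,x_6)$ is
admissible in case (a). In case (b), the pair of
Proposition~\ref{p:pairs}, for complexity $r$ and a prime $p$ with
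$\pv{Ab}_p\subseteq\pv H$, is admissible by \eqref{e:hide}. Finally, the
pair $(x_5,x_6)$ decomposes \pv{DO} into two pseudovarieties, neither of
which contains \pv{DA}, by Theorem~\ref{t:dec}(a) applied to \pv{DA}.
\end{proof}

\section{Join irreducibility}\label{s:fji}

\subsection{Closure under the bullet operator}

The following result is proved in \cite[Theorem~9.1]{AK} under the
additional assumption that \pv V is ``almost WGGM'', a weak form of
faithfulness on minimum ideals. We use a variant of the inequality
employed there.

\begin{Thm}\label{t:bullet}
If $\pv V\bullet\pv{Sl}=\pv V$, or $\pv V\bullet\pv{Ab}_p=\pv V$ for some
prime $p$, then \pv V is fji in $\Cl L_o(\pv S)$.
\end{Thm}

\begin{proof}
There is a nontrivial monoid $T$ such that $M(S,T,f)\in\pv V$ for all
$S\in\pv V$ and all $f$. Suppose that \pv V is contained in neither \pv U
nor \pv W. Choose inequalities $u_1\le u_2$ valid in \pv U and
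$w_1\le w_2$ valid in \pv W, on disjoint alphabets, that both fail under
one evaluation in some $S\in\pv V$.

Let $y,z$ be new letters. Put $v_{ij}=u_izw_j$ and $x_{ij}=v_{ij}y$.
Sending $z$ to $(1,1,1)$, we see that the four $v_{ij}$ take distinct
values in a semigroup $S'=M(S,T,f)\in\pv V$. Consider the inequality
\begin{equation}\label{e:ineq}
y\,x_{12}^{\omega-1}x_{11}x_{21}^{\omega-1}\le
y\,x_{12}^{\omega}x_{22}^{\omega-1}x_{21}^{\omega}.
\end{equation}
In \pv U we have $x_{1j}\le x_{2j}$, so
$yx_{12}^{\omega-1}x_{21}^\omega$ lies between its two sides. In \pv W we
have $x_{i1}\le x_{i2}$, so $yx_{12}^{\omega}x_{21}^{\omega-1}$ lies
between them. Thus \eqref{e:ineq} holds in $\pv U\vee\pv W$.

Let $f':(S')^1\to T$ send the value of $v_{11}$ to some $\tau\ne1$ and
everything else to $1$. With $y$ sent to $(1,1,1)$, the two sides of
\eqref{e:ineq} take the values $(1,\tau,1)$ and $(1,1,1)$ in
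$M(S',T,f')$. Hence $\pv V\not\subseteq\pv U\vee\pv W$.
\end{proof}

\subsection{Completely regular semigroups of bounded complexity}

Fix $n\ge1$ and put $\pv V=\pv{CR}\cap\pv C_n$. By a \emph{system} we
mean a family $\rho$ of closed stable quasi-orders on the semigroups
\Om AS that is preserved by all homomorphisms between them. The
inequalities valid in a pseudovariety of ordered semigroups form a
system. A semigroup \emph{satisfies} $\rho$ if it satisfies $u=v$ for all
$(u,v)\in\rho$.

For $u,v\in\Om AS$, let $(u,v)\in\rho^r$ if
\[\bigl((w\sigma(u))^\omega,(w\sigma(v))^\omega\bigr)\in\rho\]
for all homomorphisms $\sigma:\Om AS\to\Om BS$ and all $w\in K(\Om BS)$.
Define $\rho^\ell$ dually. These operators commute with intersection.

\begin{Lemma}\label{l:r}
Let $\rho$ be a system.
\begin{enumerate}[(a)]
\item The family $\rho^r$ is a system containing $\rho$.
\item If $(u_1au_2,v_1av_2)\in\rho$, where $u_2$ and $v_2$ are nonempty
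and do not contain the letter $a$, then $(u_2,v_2)\in\rho^r$.
\item If \pv V satisfies $\rho$, then it satisfies $\rho^r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An idempotent of a minimum ideal is determined by its \Cl R-class and its
\Cl L-class.

(a) Only stability on the right needs comment. It follows from the
equality $((wu)^\omega x)^\omega=(wux)^\omega$, for $w$ in the minimum
ideal.

(b) Given $\sigma$ on the other letters and $w$, put $\sigma(a)=w$. Then
$(w\sigma(u_1au_2))^\omega=(w\sigma(u_2))^\omega$, and likewise on the
other side.

(c) Let $(u,v)\in\rho^r$ and $S\in\pv V$. Choose $w$ ending with a new
letter $z$. The pseudoidentity $(wu)^\omega=(wv)^\omega$ holds in
$M(S)\in\pv V$. Sending $z$ to $(1,1,1)$ shows that $S$ satisfies $u=v$.
\end{proof}

Put $\rho_0=\rho$ and $\rho_{i+1}=(\rho_i^r)^\ell$. Then $\rho_{i+1}$
contains both $\rho_i^r$ and $\rho_i^\ell$.

\begin{Lemma}\label{l:descent}
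If $\widetilde S$ satisfies $\rho_i$ for all $S\in\pv V$ and all $i$,
then \pv V satisfies $\rho$.
\end{Lemma}

\begin{proof}
Let $U_1$ be the two-element semilattice and $f:U_1\to\mathbb Z_2$ a
bijection. Then $S=M(U_1,\mathbb Z_2,f)$ lies in \pv V by
Lemma~\ref{l:cx}(c), and $U_1$ embeds in $\widetilde S$. So pseudowords
related by some $\rho_i$ have the same content.

We show, by induction on the size of this content $A$ and for all $i$ at
once, that $(u,v)\in\rho_i$ implies $\pv V\models u=v$. Write
$u=u_1au_2$ with $c(u_2)=A\setminus\{a\}$, and $v=v_1av_2$ with
$a\notin c(v_2)$. For a new letter $z$, Lemma~\ref{l:r}(b) gives
$(u_2z,v_2z)\in\rho_{i+1}$, whence $c(u_2)=c(v_2)$. So either $u_2$ and
$v_2$ are both empty, or $(u_2,v_2)\in\rho_{i+1}$ and they are equal over
\pv V by induction.

In \Om AV, all elements of content $A$ belong to the minimum ideal. Hence
$u\mathrel{\Cl L}au_2=av_2\mathrel{\Cl L}v$ there, and dually
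$u\mathrel{\Cl R}v$. For each finite quotient $S$ of \Om AV, the images
of $u$ and $v$ thus lie in one subgroup of $K(S)$. They coincide in
$\widetilde S$, and therefore in $S$.
\end{proof}

\begin{Lemma}\label{l:KN}
If $S\in\pv V$ and $\widetilde S$ satisfies neither of the systems $\rho$
and $\rho'$, then \pv V does not satisfy $\rho\cap\rho'$.
\end{Lemma}

\begin{proof}
Let $R=\widetilde S$, and let $Q$ be the semigroup of transformations
induced by $R$ on the set $\Lambda$ of \Cl L-classes of $K(R)$. It
belongs to \pv{CR} and contains all constant maps. We claim that
$Q\in\pv C_{n-1}$. Let $u=v$ hold in $\pv C_{n-1}$, let $\Om BS\to R$ be
an onto evaluation, and let $x\in K(\Om BS)$. The idempotents
$e=(xu)^\omega$ and $f=(xv)^\omega$ are \Cl R-equivalent, so $ef=f$. By
Lemma~\ref{l:cx}(a,b), $R$ satisfies $ef=e$. So $xu$ and $xv$ have
\Cl L-equivalent values, which proves the claim.

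Embed a maximal subgroup of $K(R)$ in a finite nonabelian simple group
$\Gamma$, and put $T=\Gamma\wr Q$. Then
$T\in\pv G*\pv C_{n-1}\subseteq\pv C_n$. If $\tau\in T$ lies over
$q\in Q$, then $q^\omega$ fixes $\Lambda q$ pointwise, so $\tau^\omega$
fixes $\Gamma\times\Lambda q$ pointwise. Hence $\tau^{\omega+1}=\tau$,
and $T\in\pv V$. The ideal $K(T)$ consists of the elements lying over
constant maps, and its maximal subgroups are isomorphic to $\Gamma$.

In Rees coordinates, the right action of $R$ on an \Cl R-class of $K(R)$
is a homomorphism $R\to T$. It maps $K(R)$ into $K(T)$, injectively on
subgroups. Thus some pair $(u,v)\in\rho$ has values in $T$ such that
$xuy\ne xvy$ for suitable $x,y\in K(T)$. The same holds for $\rho'$.

Choose an onto homomorphism $\psi:\Om BS\to T$ and a maximal subgroup $H$
of $K(\Om BS)$, with identity $e$, so that $\psi(H)\cong\Gamma$. Lift the
above evaluation and the elements $x,y$, and multiply on both sides by
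$e$. We obtain a pair from $\rho$ in $H\times H$ that is separated by
$\psi$. The set $N=\{h\in H:(e,h)\in\rho\}$ is a closed submonoid of a
profinite group, invariant under conjugation, so it is a normal subgroup.
Its image is nontrivial, whence $\psi(N)=\psi(H)$. The same holds for the
subgroup $N'$ defined by $\rho'$. Since $[N,N']\subseteq N\cap N'$ and
$[\Gamma,\Gamma]=\Gamma$, some $h\in N\cap N'$ has $\psi(h)\ne\psi(e)$.
The pair $(e,h)\in\rho\cap\rho'$ fails in $T$.
\end{proof}

\begin{Thm}\label{t:CR}
For $n\ge1$, the pseudovariety $\pv{CR}\cap\pv C_n$ is fji in
$\Cl L_o(\pv S)$.
\end{Thm}

\begin{proof}
Suppose that $\pv V\subseteq\pv U\vee\pv W$, and let $\rho$ and $\rho'$
be the systems of inequalities valid in \pv U and \pv W. Then \pv V
satisfies $\rho\cap\rho'$. By Lemma~\ref{l:r}(c) and its dual, it
satisfies $(\rho\cap\rho')_i=\rho_i\cap\rho'_i$ for every $i$. If \pv V
is contained in neither \pv U nor \pv W, then Lemma~\ref{l:descent}
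provides $i$ and $S_1,S_2\in\pv V$ such that $\widetilde{S_1}$ fails
$\rho_i$ and $\widetilde{S_2}$ fails $\rho'_i$. For $S=S_1\times S_2$, we
have $\widetilde S\cong\widetilde{S_1}\times\widetilde{S_2}$. This
contradicts Lemma~\ref{l:KN}.
\end{proof}

Table~\ref{tab} reproduces the rows of the final table of \cite{AK} that
contained question marks. Entries in bold follow from
Corollaries~\ref{c:ggm} and~\ref{c:dec} and Theorems~\ref{t:notggm}
and~\ref{t:CR}. The two starred entries follow from \cite{AK19}, and the
others are from \cite{AK}.

\begin{table}[ht]
\centering
\def\Y{\textbf{Y}}\def\N{\textbf{N}}
\begin{tabular}{l|c|cc|c|cc}
 & & \multicolumn{2}{c|}{in $\Cl L(\pv S)$} & order
 & \multicolumn{2}{c}{in $\Cl L_o(\pv S)$}\\
pseudovariety & GGM & sfji & fji & primitive & sfji & fji\\ \hline
$\pv C_n\cap\bar{\pv H}$ ($\pv H$ nontrivial) & \N & Y & Y & Y & Y & Y\\
$\pv{DS}\cap\bar{\pv H}$ ($\pv H$ nontrivial) & \Y & Y & Y & Y & Y & Y\\
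$\pv{DO}\cap\bar{\pv H}$ & N & \N & \N & \N & \N & \N\\
$\pv{DS}\cap\pv C_n$ & \N & \N & \N & \N & \N & \N\\
\pv B & N & Y & Y & Y & Y & Y$^*$\\
$\pv{CR}\cap\pv C_n$ & \N & \Y & \Y & Y$^*$ & \Y & \Y
\end{tabular}
\medskip
\caption{The completed table ($n\ge1$)}\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{A91} J. Almeida, \emph{On direct product decompositions of
finite $\mathcal J$-trivial semigroups}, Internat. J. Algebra Comput.
\textbf{1} (1991), 329--337.

\bibitem{A94} J. Almeida, \emph{Finite semigroups and universal algebra},
World Scientific, 1995.

\bibitem{A96} J. Almeida, \emph{A syntactical proof of locality of DA},
Internat. J. Algebra Comput. \textbf{6} (1996), 165--177.

\bibitem{A25} J. Almeida, \emph{Pseudovarieties of semigroups},
arXiv:2503.22546.

\bibitem{AK16} J. Almeida and O. Kl\'\i ma, \emph{On the irreducibility
of pseudovarieties of semigroups}, J. Pure Appl. Algebra \textbf{220}
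(2016), 1517--1524.

\bibitem{AK19} J. Almeida and O. Kl\'\i ma, \emph{Pseudovarieties of
ordered completely regular semigroups}, arXiv:1810.09966.

\bibitem{AK} J. Almeida and O. Kl\'\i ma, \emph{Representations of
relatively free profinite semigroups, irreducibility, and order
primitivity}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1941--1981;
arXiv:1509.01389.

\bibitem{KP} J. Ka\v dourek and L. Pol\'ak, \emph{On the word problem for
free completely regular semigroups}, Semigroup Forum \textbf{34} (1986),
127--138.

\bibitem{KR} K. Krohn and J. Rhodes, \emph{Complexity of finite
semigroups}, Ann. of Math. (2) \textbf{88} (1968), 128--160.

\bibitem{LRS} E. W. H. Lee, J. Rhodes, and B. Steinberg, \emph{Join
irreducible semigroups}, Internat. J. Algebra Comput. \textbf{29} (2019);
arXiv:1702.03753.

\bibitem{MSW} S. Margolis, M. Sapir, and P. Weil, \emph{Irreducibility of
certain pseudovarieties}, Comm. Algebra \textbf{26} (1998), 779--792.

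\bibitem{P} L. Pol\'ak, \emph{On varieties of completely regular
semigroups II}, Semigroup Forum \textbf{36} (1987), 253--284.

\bibitem{RS} J. Rhodes and B. Steinberg, \emph{The $q$-theory of finite
semigroups}, Springer, 2009.

\end{thebibliography}

\end{document}
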